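\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\begin{document}
\title{Local Quantum Group Sheaves\\ and Their Differential Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\medskip
Maps from a classical manifold to a compact quantum group are studied. A map is understood as a homomorphism from the algebra of functions on the quantum group to an algebra of operator-valued functions.

For every compact quantum group with at most countably many irreducible representations, a norm-smooth field with any prescribed range of noncommutativity is constructed. All algebraic relations among its values and derivatives at arbitrary points are determined. The operator algebra that they generate is a Hopf $*$-algebra.

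A finite-dimensional left-covariant differential $*$-calculus is shown to arise from a differentiable field if and only if its module of invariant forms is unitarizable. For the Drinfeld--Jimbo groups only calculi of the maximal torus arise. This extends a theorem of Schm\"udgen on three calculi over $SU_q(2)$.

\section{Introduction}

Gauge and chiral theories with a quantum structure group over a classical space-time $M$ require functions $g(x)$ with values in the quantum group \cite{AV,BM,Su}. Volovich \cite{V} proposed to define such a function as a homomorphism from the Hopf algebra $A$ of the quantum group to the sections of a sheaf of noncommutative algebras on $M$. For $SU_q(2)$ he used bosonization to obtain a family of operator algebras $A_x$. He asked for the relations between the algebras at different points, and whether $g$ and $g^{-1}dg$ satisfy the relations of the algebraic differential calculi of Woronowicz \cite{W}.

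The aim of this paper is to replace that family by one for which all relations can be found, and to settle the question about calculi for all fields with bounded derivatives.

Let $D\subset M\times M$ be any open symmetric neighbourhood of the diagonal. For an arbitrary compact quantum group with $A$ of at most countable dimension, we construct a field which is smooth in the operator norm and commutes, with all its derivatives, at pairs of points outside $D$. Apart from these commutators and the differentiated relations of $A$, it satisfies no relations (Theorem 1). Consequently each $A_x$ is a faithful copy of $A$, and the algebra generated by the whole field is a Hopf $*$-algebra whose coproduct is pointwise multiplication. On $\mathbb R^d$ the field can be made Euclidean covariant.

We then determine which finite-dimensional left-covariant $*$-calculi can be generated by a differentiable field. They are exactly those whose invariant forms carry a unitarizable representation of $A$, and all of them come from the maximal Kac subgroup (Theorem 2). For $G_q$ this subgroup is the maximal torus.

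The closest earlier results are due to Schm\"udgen. He proved that the $3D$ and $4D_\pm$ calculi on $SU_q(2)$ have no nonzero representation by bounded commutators \cite[Theorem 3]{S1}. He also proved that every finite-dimensional left-covariant $*$-calculus on a compact quantum group has a faithful representation by possibly unbounded commutators \cite[Corollary 3]{S2}. Theorem 2 decides, for every such calculus, whether the commutators can be bounded. Twisted commutators \cite{KW} are a different notion and are not considered here.

The construction uses graph products \cite{Ml,CF} and their realization on overlapping tensor factors, an idea found in \cite{CC}. The other borrowed ingredients are credited where they occur.

\section{Quantum Group Sheaves and Jets}

We begin with notation and standard facts, see \cite{KS,NT}. Let $A\ne\mathbb C$ be the Hopf $*$-algebra of a compact quantum group, of at most countable dimension. We write $\Delta a=a_{(1)}\otimes a_{(2)}$, and $\varepsilon$, $S$ for the counit and antipode. The main example is $A=Fun(G_q)$, where $G$ is compact, simply connected and semisimple, and $0<q<1$.

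The algebra $A$ is spanned by the entries of finite-dimensional unitary corepresentations $u=(u_{ij})$. For each $u$, in a suitable orthonormal basis, there is a positive diagonal matrix $Q$ such that
\begin{equation}\label{Q}
S^2(u_{ij})=Q_iQ_j^{-1}u_{ij},\qquad
u^c:=\big((Q_i/Q_j)^{1/2}u_{ij}^*\big)\ \mbox{is a unitary corepresentation.}
\end{equation}
The Haar state $h$ is faithful. Entries of inequivalent irreducible corepresentations are orthogonal, and for irreducible $u$
\begin{equation}\label{schur}
h(u_{ij}^*u_{kl})=\delta_{ik}\delta_{jl}\,Q_i^{-1}/\Tr Q .
\end{equation}
The GNS representation $\lambda$ on $L^2(A)$ is by bounded operators. Let $\kappa$, acting on $\mathcal K$, be its countably infinite multiple.

Let $M$ be a second countable smooth manifold of dimension $d\ge1$. A {\it smooth field} is a unital $*$-homomorphism
$$F:A\to C^\infty(M,B(\mathcal H)),$$
where derivatives are taken in the operator norm. It is a quantum group sheaf in the sense of \cite{V}, for the sheaf $U\mapsto C^\infty(U,B(\mathcal H))$. Put $F_x(a)=F(a)(x)$ and $A_x=F_x(A)$. For a corepresentation $u$, the matrix $g(x)=(F_x(u_{ij}))$ is unitary.

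The relations that every field satisfies at one point are collected in the {\it jet algebra} $J$, a noncommutative Hasse--Schmidt algebra (cf.\ \cite{HLV}). It is generated by symbols $\partial^\alpha a$, linear in $a\in A$, where $\alpha$ is a multi-index in $d$ variables. The relations are
\begin{equation}\label{leib}
\partial^\alpha1=\delta_{\alpha0},\qquad
\partial^\alpha(ab)=\sum_{\beta\le\alpha}\binom\alpha\beta\,\partial^\beta a\;\partial^{\alpha-\beta}b ,
\end{equation}
and the involution is $(\partial^\alpha a)^*=\partial^\alpha(a^*)$.

Homomorphisms $J\to B$ are the same as homomorphisms $A\to B[[t_1,\dots,t_d]]$. The universal one is $\tau(a)=\sum\partial^\alpha a\,t^\alpha/\alpha!$. The maps $(\tau\otimes\tau)\Delta$, $\varepsilon$ and $\tau S$ define a Hopf $*$-algebra structure on $J$, with
\begin{equation}\label{cop}
\Delta(\partial^\alpha a)=\sum_{\beta\le\alpha}\binom\alpha\beta\,\partial^\beta a_{(1)}\otimes\partial^{\alpha-\beta}a_{(2)} .
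\end{equation}
Indeed, on generators the axioms follow from those of $A$ by comparing powers of $t$. The algebra $A$ is a retract of $J$.

After a choice of coordinates near $x$, a field gives a $*$-homomorphism $j_xF:J\to B(\mathcal H)$. A change of coordinates composes it with an automorphism of $J$.

Now suppose that a set of vertices carries a reflexive symmetric relation, called {\it linked}. The {\it graph product} of unital algebras $E_v$ is their free product modulo $[E_v,E_w]=0$ for all unlinked $v,w$.

Fix an open symmetric set $D\subset M\times M$ containing the diagonal, and call $x,y$ linked if $(x,y)\in D$. For $U\subset M$ let $\mathcal J(U)$ be the graph product of copies of $J$ indexed by the points of $U$. The Hopf structure of $J$ respects the commutation relations, so $\mathcal J(U)$ is a Hopf $*$-algebra. The counits at the points outside $U$ give a retraction $\mathcal J(M)\to\mathcal J(U)$.

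A field is {\it $D$-local} if $j_xF(J)$ and $j_yF(J)$ commute whenever $(x,y)\notin D$. Its jets then define a $*$-homomorphism
$$jF:\mathcal J(M)\to B(\mathcal H).$$
We shall construct $F$ so that $jF$ is injective.

\section{Representations of Graph Products}

Take finitely many vertices $v$, and separable Hilbert spaces $L_v$ of dimension at least two with unit vectors $\Omega_v$. A {\it leg} is a set $e=\{v,w\}$ with $v,w$ linked. Singletons are included. We rewrite the graph product Fock space of \cite{Ml,CF} so that each vertex acts only on its own legs. The device is the encoding of partially commuting words by stacks \cite{CP,CGW}.

Choose an orthonormal basis $\mathcal S_v$ of $L_v\ominus\Omega_v$, and regard the disjoint union of the $\mathcal S_v$ as an alphabet. For each leg let $Y_e$ be the Hilbert space whose orthonormal basis is the set of finite words. Put
$$Y=\bigotimes_eY_e,\qquad Y^v=\bigotimes_{e\ni v}Y_e,$$
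and let $\Omega\in Y$ be the vector with all words empty.

For $s\in\mathcal S_v$ let $T(s)$ be the isometry of $Y^v$ which prefixes $s$ to the word on every leg $e\ni v$. These isometries have orthogonal ranges, so $T(\eta)$ is defined by linearity for all $\eta\in L_v\ominus\Omega_v$.

The {\it depth} of a basis vector of $Y^v$ is the largest $m$ for which it lies in the range of some $T(s_1)\cdots T(s_m)$ with $s_i\in\mathcal S_v$. Let $Z_v$ be spanned by the basis vectors of even depth. Each basis vector of odd depth is uniquely $T(s)\psi$ with $\psi$ of even depth. Hence
$$U_v:L_v\otimes Z_v\to Y^v,\qquad \Omega_v\otimes\psi\mapsto\psi,\quad \eta\otimes\psi\mapsto T(\eta)\psi$$
is unitary. Define $\sigma_v(b)=U_v(b\otimes1)U_v^*$ for $b\in B(L_v)$. This is an infinite multiple of the identity representation. Unlinked vertices have no common leg, so their representations commute on $Y$.

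Let $E_v\subset B(L_v)$ be unital subalgebras for which $\Omega_v$ is {\it separating}, that is, $z\mapsto z\Omega_v$ is injective on $E_v$. Let $E_v^\circ$ consist of the $z\in E_v$ with $z\Omega_v\perp\Omega_v$.

Call a word $v_1\dots v_m$ in the vertices {\it reduced} if any two occurrences of the same vertex $v$ are separated by a vertex different from $v$ and linked to $v$. Call two words {\it equivalent} if they differ by interchanges of adjacent unlinked vertices. In a product which is not reduced, two factors can be brought together and multiplied. Thus the graph product is spanned by $1$ and the products $z_1\cdots z_m$, $z_p\in E^\circ_{v_p}$, where one reduced word is taken from each equivalence class.

For such a product we claim that
\begin{equation}\label{stack}
\sigma_{v_1}(z_1)\cdots\sigma_{v_m}(z_m)\Omega=T(z_1\Omega_{v_1})\cdots T(z_m\Omega_{v_m})\Omega .
\end{equation}
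Work from right to left. When $z_p$ is applied, there are two cases. If $v_p$ has not yet occurred, the leg $\{v_p\}$ is empty. Otherwise a linked vertex $w\ne v_p$ has occurred since its last occurrence, and the word on the leg $\{v_p,w\}$ begins with a letter of $\mathcal S_w$. In both cases the depth for $v_p$ is zero, and $\sigma_{v_p}(z_p)$ acts as $T(z_p\Omega_{v_p})$. This gives (\ref{stack}).

For a fixed word, the map $\eta_1\otimes\dots\otimes\eta_m\mapsto T(\eta_1)\cdots T(\eta_m)\Omega$ is isometric, since the singleton legs record all the letters.

Inequivalent words give orthogonal vectors. To see this, suppose two words have the same subword on every leg, and let $v$ be the first vertex of one of them. In the other, the first $v$ is preceded only by vertices not linked to $v$. Move it to the front, cancel it and use induction: the words are equivalent. We have obtained

\medskip
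{\bf Proposition 1.} {\it If $\Omega_v$ is separating for $E_v$ for every $v$, then the $\sigma_v$ define a faithful representation of the graph product of the $E_v$ on $Y$, and $\Omega$ is separating for it.}

\section{Jets at One Point}

Apply Proposition 1 to two linked vertices. For the first take $\lambda(A)$ on $L^2(A)$, and for the second take $C([0,1]^d)$ on $L^2([0,1]^d)$. In both cases the vector is $1$. We get a faithful $*$-representation of the algebraic free product
$$E=A*C([0,1]^d)$$
on a separable Hilbert space $L$, with a separating unit vector. Its restriction to $A$ is unitarily equivalent to $\kappa$.

Let $P_1,\dots,P_d\in E$ be the coordinate functions. By Proposition 1, the algebra $A*\mathbb C[P_1,\dots,P_d]$ embeds in $E$. Define a smooth field on $\mathbb R^d$ by
\begin{equation}\label{model}
\Phi_t(a)=e^{it\cdot P}a\,e^{-it\cdot P}.
\end{equation}
Then $j_t\Phi=\Ad(e^{it\cdot P})\circ\iota$, where
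$$\iota:J\to A*\mathbb C[P_1,\dots,P_d],\qquad \iota(\partial^\alpha a)=(i\operatorname{ad}P)^\alpha a .$$

The map $\iota$ is injective. Indeed, by (\ref{leib}) the rules $\partial^\alpha a\mapsto\partial^{\alpha+e_\mu}a$ define commuting derivations of $J$. Let $iP_\mu$ act on the vector space $J$ by these derivations, and let $A$ act by left multiplication. Then $\iota(z)$ acts as left multiplication by $z$, and so sends $1$ to $z$.

Since $\Ad(e^{it\cdot P})$ is an automorphism of $E$, this proves

\medskip
{\bf Proposition 2.} {\it For every $t\in\mathbb R^d$ the map $j_t\Phi:J\to B(L)$ is injective, and the images have a common separating unit vector.}

\section{Localization}

We shall use tensor factors, again called legs, each of which is assigned an open {\it domain} $V\subset M$ with $V\times V\subset D$. Suppose that near every point $x$ a field acts only on finitely many legs whose domains contain $x$. Then it is $D$-local, because no domain contains both points of a pair outside $D$.

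\medskip
{\it A first local field.} Choose a locally finite cover $V_1,V_2,\dots$ of $M$ with $V_j\times V_j\subset D$. Choose real $\phi_j\in C_c^\infty(V_j)$ such that at each point at least one $\phi_j$ equals $1$. Put $I(x)=\{j:x\in\supp\phi_j\}$.

Let $\mathcal K_0,\mathcal K_1,\dots$ be copies of $\mathcal K$, and give $\mathcal K_j$ the domain $V_j$ for $j\ge1$. Let $\mathcal H^0=\bigotimes_{j\ge1}\mathcal K_j$, formed with respect to fixed unit vectors. With $\Sigma_j$ the flip of $\mathcal K_0$ and $\mathcal K_j$, set
$$w_j(s)=\frac{1+\Sigma_j}2+e^{i\pi s}\,\frac{1-\Sigma_j}2,\qquad
W(x)=\cdots w_2(\phi_2(x))\,w_1(\phi_1(x)).$$
The product is locally finite, so $W$ is a smooth unitary function.

Conjugate $\kappa(a)$, acting on $\mathcal K_0$, by the factors in turn. If $\phi_m(x)=1$, the $m$-th factor is the full flip. After it the operator acts only on $\mathcal K_1,\dots,\mathcal K_m$, and the later factors commute with it. Therefore
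\begin{equation}\label{base}
W(x)(\kappa(a)\otimes1)W(x)^*=1\otimes F^0_x(a)
\end{equation}
for a smooth field $F^0$ on $\mathcal H^0$. Near $x$ it acts only on the legs in $I(x)$, so it is $D$-local.

\medskip
{\it Deformation near finitely many points.} Let $x_1,\dots,x_n$ be distinct, and link $v,w$ when $(x_v,x_w)\in D$. Choose disjoint coordinate neighbourhoods $O_v\ni x_v$, with coordinates $t(x)$, such that

(i) $O_v\times O_w\subset D$ when $v,w$ are linked, including $v=w$;

(ii) $O_v\subset V_j$ for $j\in I(x_v)$, and $O_v\cap\supp\phi_j=\emptyset$ for all other $j$.

\noindent
Apply Section 3 with every $L_v$ equal to the space $L$ of Proposition 2, with its separating vector. Give the new leg $Y_e$ the domain $\bigcup_{v\in e}O_v$, which is allowed by (i). Let
$$N_v=B\Big(\bigotimes_{j\in I(x_v)}\mathcal K_j\otimes Y^v\Big)\subset B(\mathcal H^0\otimes Y).$$
Every leg involved in $N_v$ has a domain containing $O_v$.

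The representation $\sigma_v|_A$ is equivalent to $\kappa$. Identify $Y^v$ with $\mathcal K_0$ by this equivalence. For $x\in O_v$ the operator $W(x)$ then becomes a unitary $W_v(x)\in N_v$. By (\ref{model}) and (\ref{base}),
\begin{equation}\label{rot}
1\otimes\sigma_v\Phi_{t(x)}=\Ad R_v(x)\circ(F^0_x\otimes1),\qquad
R_v(x)=\sigma_v(e^{it(x)\cdot P})\,W_v(x)^* .
\end{equation}

Write $R_v(x_v)=e^{iH'_v}$ with $H'_v\in N_v$ self-adjoint. Shrink $O_v$ so that $\|R_v(x)R_v(x_v)^*-1\|<1$ on it. The principal logarithm gives a smooth self-adjoint $H_v(x)\in N_v$ with $R_v(x)=e^{iH_v(x)}e^{iH_v'}$. Choose real $\chi_v\in C_c^\infty(O_v)$ equal to $1$ on an open set $O'_v\ni x_v$. For real $s$ define
$$R^s=\exp\Big(is\sum_v\chi_vH_v\Big)\exp\Big(is\sum_v\chi_vH'_v\Big),\qquad
F^s_x=\Ad R^s(x)\circ(F^0_x\otimes1).$$
These fields have three properties.

(a) Each $F^s$ is $D$-local. It takes values in $N_v$ on $O_v$, and equals $F^0\otimes1$ outside the supports of the $\chi_v$.

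(b) The jets of $F^s$ depend analytically on $s$. The function $R^s-1$ is supported in a fixed compact set and tends to zero, with all derivatives, as $s\to0$.

(c) For any points $y_v\in O'_v$, the jets $j_{y_v}F^1$ represent faithfully the graph product of $n$ copies of $J$, for the linking relation of $x_1,\dots,x_n$. This follows from (\ref{rot}) and Propositions 1 and 2.

\medskip
{\it Summation.} Fix $n$ and a linking relation on $\{1,\dots,n\}$. The tuples of distinct points having exactly this relation form a subspace of the second countable space $M^n$. So they are covered by countably many of the boxes $O'_1\times\dots\times O'_n$ constructed from such tuples. Doing this for all $n$ and all relations gives a sequence of families $R^{k,s}$, $F^{k,s}$, $k\ge1$, all built on the same $F^0$.

Fix a Riemannian metric on $M$. By (b) there are $\epsilon_k>0$ such that $\|R^{k,s}-1\|_{C^k}\le1$ for $0\le s\le\epsilon_k$. Put
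$$F=\bigoplus_{k,m\ge1}F^{k,\epsilon_k/m}.$$
For each $r$, the $C^r$ norms of the $R^{k,\epsilon_k/m}$ are bounded uniformly in $k$ and $m$. Hence, for each $a$, the derivatives of a given order of the summands are uniformly bounded on compact sets. By Taylor's formula $F$ is a smooth field. It is $D$-local by (a).

Let $z\in\mathcal J(M)$ be nonzero. It involves finitely many points, so by (c) there is $k$ with $jF^{k,1}(z)\ne0$. The analytic function $s\mapsto jF^{k,s}(z)$ cannot then vanish at all the points $\epsilon_k/m$. Thus $jF(z)\ne0$.

\medskip
{\it Covariance.} Let $M=\mathbb R^d$ and $D=\{|x-y|<\ell\}$. Use the Euclidean metric, and take for the $\phi_j$ the translates of one function along a fine lattice. Then every derivative of $F(a)$ is bounded on $\mathbb R^d$. On $L^2(E(d),\mathcal H)$, where $E(d)$ is the Euclidean group, set
$$(\tilde F_x(a)\psi)(\gamma)=F_{\gamma^{-1}x}(a)\psi(\gamma).$$
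This field is smooth and $D$-local. The left regular representation $U$ satisfies $U_\gamma\tilde F_xU_\gamma^*=\tilde F_{\gamma x}$. The operator $j\tilde F(z)$ is multiplication by a norm-continuous function of $\gamma$ whose value at the identity is $jF(z)$. So $j\tilde F$ is also injective.

We have arrived at the first main result.

\medskip
{\bf Theorem 1.} {\it For every $A$, $M$ and $D$ as in Section 2, there is a smooth $D$-local field $F$ on a separable Hilbert space such that $jF:\mathcal J(M)\to B(\mathcal H)$ is injective. For $M=\mathbb R^d$ and $D=\{|x-y|<\ell\}$, with any $\ell>0$, it can be chosen Euclidean covariant.}

\medskip
The retractions of Section 2 give the following consequences.

1. Each $F_x$ is an isomorphism of $A$ onto $A_x$. For $x\ne y$, the algebras $A_x$ and $A_y$ generate the free product $A*A$ if $(x,y)\in D$, and the tensor product $A\otimes A$ otherwise.

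2. The operator algebra generated by the field and its derivatives at the points of $U$ is isomorphic to $\mathcal J(U)$. It is therefore a Hopf $*$-algebra, compatibly with inclusions of sets. Its coproduct is
$$\Delta g_{ij}(x)=\sum_kg_{ik}(x)\otimes g_{kj}(x)$$
together with the derivatives (\ref{cop}) of this formula.

3. One has $\sum F_x(a_i)\,\partial_\mu F_x(b_i)=0$ only if $\sum a_i\,db_i=0$ in the universal calculus $\Omega^1A$. To see this, use the homomorphism $a\mapsto a+t_\mu\,da$ into power series over the square-zero extension $A\oplus\Omega^1A$.

\section{Bounded Representations and Cocycles}

The field just constructed generates the universal calculus. To find which finite-dimensional calculi other fields can generate, we need two facts about a unital homomorphism $f:A\to M_k(\mathbb C)$. For a unitary corepresentation $u$ of size $n$ write
$$f(u)=\sum e_{ij}\otimes f(u_{ij})\in M_n\otimes M_k .$$
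This matrix is invertible, with inverse $f(u^*)$.

First suppose that $\|f(u)\|\le C$ for all $u$. Put $\nu(u)=|\det f(u)|^{1/nk}$. Since $f(u\otimes v)=f(u)_{13}f(v)_{23}$, one has $\nu(u\otimes v)=\nu(u)\nu(v)$.

By (\ref{Q}), the transposed matrix $(u^c)^t$ equals $Q^{-1/2}u^*Q^{1/2}$. So $f((u^c)^t)$ is similar to $f(u)^{-1}$. It is obtained from $f(u^c)$ by transposing each of its $k^2$ blocks of size $n$, and therefore has norm at most $k^2C$. Hence $\nu(u)^{-1}\le k^2C$ for all $u$. Applying this to the tensor powers of $u$ gives
\begin{equation}\label{det}
|\det f(u)|\ge1 .
\end{equation}

Next we adapt the classical argument with an ellipsoid of maximal volume. Define positive maps on $M_k$ by
$$\Psi_u(B)=\frac1n(\Tr\otimes\id)\big(f(u)^*(1\otimes B)f(u)\big).$$
They satisfy $\Psi_v\Psi_u=\Psi_{u\otimes v}$ and $0\le\Psi_u(1)\le C^2$. The closed convex hull $\mathcal C$ of the matrices $\Psi_u(1)$ is therefore compact and invariant under every $\Psi_v$. It contains $1$. Since $\log\det$ is strictly concave, the determinant attains its maximum on $\mathcal C$ at a unique point $B_0$, which is positive definite.

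The matrix $1\otimes\Psi_u(B_0)$ is the average of the conjugates of $f(u)^*(1\otimes B_0)f(u)$ under $U(n)\otimes1$. By concavity and (\ref{det}),
$$(\det\Psi_u(B_0))^n\ \ge\ |\det f(u)|^2(\det B_0)^n\ \ge\ (\det B_0)^n .$$
Maximality forces equality throughout and $\Psi_u(B_0)=B_0$. By strict concavity all the averaged matrices coincide, so
$$f(u)^*(1\otimes B_0)f(u)=1\otimes B_0 .$$
Thus $f'=B_0^{1/2}fB_0^{-1/2}$ sends every $u$ to a unitary matrix. Then $f'(u)^*=f'(u)^{-1}=f'(u^*)$, and $f'$ preserves the involution. This proves

\medskip
{\bf Proposition 3.} {\it A unital homomorphism $f:A\to M_k(\mathbb C)$ with $\sup_u\|f(u)\|<\infty$ is similar to a $*$-homomorphism.}

\medskip
In dual terms, this concerns finite-dimensional uniformly bounded representations of an arbitrary discrete quantum group. Without a restriction on the dimension, the conclusion is known for amenable discrete quantum groups of Kac type \cite{BY} and for contractive representations \cite{KY}, and is false in general.

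Now let $f$ be a $*$-homomorphism. Let $X:A\to\mathbb C^k$ be a linear map into row vectors such that
\begin{equation}\label{coc}
X(ab)=X(a)f(b)+\varepsilon(a)X(b).
\end{equation}
In particular $X(1)=0$. Let $\mathcal I$ be the ideal generated by $(S^2-\id)A$, that is, by the $u_{ij}$ with $Q_i\ne Q_j$. The quotient $A/\mathcal I$ is the algebra of the maximal Kac subgroup, see \cite{FFS}.

Put $p_{ij}=\tr f(u_{ij}^*u_{ij})$, with the normalized trace. Unitarity of $u$ makes $(p_{ij})$ doubly stochastic. Unitarity of $u^c$ gives $\sum_iQ_ip_{ij}=Q_j$. It follows that
$$\sum_{i,j}p_{ij}(Q_i-Q_j)^2=0 .$$
So $f$ vanishes on $\mathcal I$, as was shown by So\l tan \cite{So}. In particular $f(u)$ and $f(u^c)$ are block diagonal with respect to the eigenspaces of $Q$, with unitary blocks.

For eigenvalues $\alpha,\beta$ of $Q$ set
$$N_{\alpha\beta}=\sum_{Q_i=\alpha,\ Q_j=\beta}\|X(u_{ij})\|^2,\qquad
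\bar N_{\alpha\beta}=\sum_{Q_i=\alpha,\ Q_j=\beta}\|X(u_{ij}^*)\|^2 .$$
Applying (\ref{coc}) to $\sum_pu_{ip}u_{jp}^*=\delta_{ij}$ gives
$$X(u_{ji}^*)=-\sum_pX(u_{ip})f(u_{jp})^* .$$
Since the blocks are unitary, $\bar N_{\beta\alpha}=N_{\alpha\beta}$ for all $\alpha,\beta$. The same computation for $u^c$ gives
$$\frac\beta\alpha\,N_{\beta\alpha}=\frac\alpha\beta\,\bar N_{\alpha\beta}=\frac\alpha\beta\,N_{\beta\alpha}.$$
Hence $N_{\beta\alpha}=0$ for $\alpha\ne\beta$. Thus $X$, like $f$ and $\varepsilon$, vanishes on the generators of $\mathcal I$. By (\ref{coc}) we get

\medskip
{\bf Proposition 4.} {\it If $f$ is a finite-dimensional $*$-representation and $X$ satisfies {\rm(\ref{coc})}, then $f$ and $X$ vanish on $\mathcal I$.}

\medskip
The Gaussian case $f=\varepsilon\cdot1$ is treated in \cite{FFS}.

\section{Differential Calculi}

We recall the structure of a finite-dimensional left-covariant first order calculus $(\Gamma,d)$ over $A$, see \cite{W} and \cite[Chapter 14]{KS}. The forms $\varpi(a)=S(a_{(1)})\,da_{(2)}$ make up the finite-dimensional space $\Lambda$ of left-invariant forms. It is a right $A$-module under $\gamma\cdot a=S(a_{(1)})\gamma a_{(2)}$. Any basis $\varpi_1,\dots,\varpi_k$ of $\Lambda$ is a basis of the free left module $\Gamma$. Write
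$$\varpi(a)=\sum_lX_l(a)\varpi_l,\qquad \varpi_l\cdot a=\sum_mf_{lm}(a)\varpi_m .$$
Then $f$ is a homomorphism, $X$ satisfies (\ref{coc}), and
$$da=\sum_l(\hat X_la)\varpi_l,\qquad\mbox{where}\quad \hat\xi a=a_{(1)}\xi(a_{(2)})\ \mbox{for a functional }\xi .$$

The $X_l$ span the {\it tangent space} $\mathcal T$. For a $*$-calculus, $\mathcal T$ is stable under $\xi^*(a)=\overline{\xi(S(a)^*)}$. For a bicovariant calculus it is stable under $\xi\mapsto S(\eta_{(1)})\xi\eta_{(2)}$, for $\eta$ in the dual Hopf algebra. We call $\Lambda$ {\it unitarizable} if $f$ is a $*$-homomorphism in some basis.

In this section much less than norm smoothness is needed. A {\it differentiable field} is a family of unital $*$-representations $F_x$ of $A$ on one Hilbert space such that all matrix elements of each $F_x(a)$ have first partial derivatives. By the uniform boundedness principle, the difference quotients are bounded in norm. So the $\partial_\mu F_x(a)$ are bounded operators and satisfy the Leibniz rule.

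The field {\it obeys} $\Gamma$ at $x$ if
$$\sum_ia_i\,db_i=0\ \mbox{in }\Gamma\quad\Longrightarrow\quad\sum_iF_x(a_i)\,\partial_\mu F_x(b_i)=0\ \mbox{for all }\mu .$$
It {\it generates} $\Gamma$ at $x$ if the reverse implication holds too. Its Maurer--Cartan form is
$$\omega_\mu(a)=F_x(Sa_{(1)})\,\partial_\mu F_x(a_{(2)}),$$
so that $(\omega_\mu(u_{ij}))=g^{-1}\partial_\mu g$.

\medskip
{\it Necessity.} Suppose that $F$ obeys $\Gamma$ at $x$. The rule $a\,db\mapsto F_x(a)\partial_\mu F_x(b)$ defines a bimodule map $\Gamma\to B(\mathcal H)$. It sends $\Lambda$ onto $V_\mu=\omega_\mu(A)$. Hence $V_\mu$ is a finite-dimensional right module under
$$Z\cdot a=F_x(Sa_{(1)})\,Z\,F_x(a_{(2)}).$$

Let $Z_l$ be a basis of $V_\mu$, and let $f'$ be the matrix of this action. As $S(u_{ip})=u_{pi}^*$, the unitary $g=(F_x(u_{ij}))$ satisfies
$$g^*(1\otimes Z_l)\,g=\sum_mf'_{lm}(u)\otimes Z_m .$$
Choose bounded functionals $\psi_m$ on $B(\mathcal H)$ dual to the $Z_m$. Applying $\id\otimes\psi_m$ gives
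$$\|f'_{lm}(u)\|\le\|\psi_m\|\,\|Z_l\|$$
for every $u$. By Proposition 3, $V_\mu$ is unitarizable.

The coordinates of $\omega_\mu$ satisfy (\ref{coc}) with $f'$, so $\omega_\mu$ vanishes on $\mathcal I$ by Proposition 4. If $F$ generates $\Gamma$, then $\Lambda$ embeds in $\bigoplus_\mu V_\mu$ and is itself unitarizable.

\medskip
{\it Sufficiency.} Let $\Gamma$ be a $*$-calculus with $\Lambda$ unitarizable. We use the Heisenberg representation, as in \cite{S2}. Choose the basis so that $X_m^*=X_m$. Unitarizability implies $\sup_u\|f(u)\|<\infty$, in this as in any basis.

By (\ref{schur}), $L^2(A)$ is the orthogonal sum of the spans of the rows of the irreducible $u$. The entries of a row are orthogonal and have equal norms. On each such span $\hat\xi$ acts by the matrix $\xi(u)=(\xi(u_{ij}))$, and $\xi^*(u)=\xi(u)^*$. Therefore the $\hat f_{lm}$ are bounded, and $P=\bigoplus_m\hat X_m$ is a direct sum of hermitian matrices on $L^2(A)^k$. We regard $P$ as a self-adjoint operator.

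Equation (\ref{coc}) gives, on $A\subset L^2(A)$,
\begin{equation}\label{comm}
[\hat X_m,\lambda(a)]=\sum_l\lambda(\hat X_la)\,\hat f_{lm}.
\end{equation}
So $i[P,\lambda^{\oplus k}(a)]$ extends to a bounded operator $\delta(a)$. Put $F_x(a)=e^{ixP}\lambda^{\oplus k}(a)e^{-ixP}$ for $x\in\mathbb R$. The identity
$$F_x(a)-F_0(a)=\int_0^xe^{isP}\delta(a)e^{-isP}\,ds$$
holds between vectors of $A^k$, and hence everywhere by density. Thus $F$ is a differentiable field.

If $\sum a_i\,db_i=\sum c_l\varpi_l$, then by (\ref{comm}) the $m$-th component of $\sum F_0(a_i)\delta(b_i)$ is $i\sum_l\lambda(c_l)\hat f_{lm}$. It sends the vector $1$ to $ic_m$. So the operator vanishes exactly when all $c_l$ do. Hence $F$ generates $\Gamma$ at $0$, and by conjugation at every $x$.

This establishes the second main result.

\medskip
{\bf Theorem 2.} {\it Let $\Gamma$ be a finite-dimensional left-covariant first order calculus over $A$.

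{\rm(a)} If a differentiable field obeys $\Gamma$ at $x$, then its Maurer--Cartan form at $x$ factors through the algebra $A/\mathcal I$ of the maximal Kac subgroup.

{\rm(b)} Let $\Gamma$ be a $*$-calculus. Some differentiable field generates $\Gamma$ at some point if and only if $\Lambda$ is unitarizable. In that case there is a field on $\mathbb R$ which generates $\Gamma$ at every point.}

\medskip
The proof of necessity used only that $\partial_\mu F_x$ is a derivation with bounded values. So it applies equally to commutators $i[P,F_x(a)]$ with a symmetric operator $P$, whenever they are bounded. A $*$-calculus $\Gamma$ therefore has a faithful commutator representation with bounded commutators, in the sense of \cite{S1}, if and only if $\Lambda$ is unitarizable.

Now let $A=Fun(G_q)$. By \cite[Lemma 4.10]{T} the maximal Kac subgroup is the maximal torus $T$. Let $\mathfrak t$ be its Lie algebra and $\chi_t$ the evaluation at $t\in T$.

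If $F$ obeys $\Gamma$, then each $V_\mu$ is a direct sum of characters $\chi_t$. In a corresponding basis, each coordinate $\xi\in\mathcal T$ of $\omega_\mu$ is a functional on $Fun(T)$ with
$$\xi(ab)=\xi(a)\chi_t(b)+\varepsilon(a)\xi(b).$$
For $t=1$ this says $\xi\in\mathfrak t_{\mathbb C}$. For $t\ne1$, comparison of $\xi(ab)$ with $\xi(ba)$ shows that $\xi$ is a multiple of $\chi_t-\varepsilon$.

Suppose in addition that $\Gamma$ is bicovariant. Let $E,K\in U_q(\mathfrak g)$ be the generators for a simple root $\alpha$, with $\Delta E=E\otimes K+1\otimes E$ and $KEK^{-1}=q_\alpha^2E$. Then $\mathcal T$ is stable under $\xi\mapsto\xi E-EK^{-1}\xi K$. This map kills $\varepsilon$ and acts by
$$E^n\chi_t\mapsto(\alpha(t)-q_\alpha^{-2n})E^{n+1}\chi_t,\qquad
\xi\mapsto\alpha(\xi)E\quad(\xi\in\mathfrak t_{\mathbb C}).$$
The functionals $E^n\chi_t$, $n\ge0$, are nonzero and have distinct weights. Also $\alpha(t)\ne q_\alpha^{-2n}$ for $n\ge1$, since $|\alpha(t)|=1$. As $\mathcal T$ is finite-dimensional, $\chi_t-\varepsilon\in\mathcal T$ forces $\alpha(t)=1$, and $\xi\in\mathcal T\cap\mathfrak t_{\mathbb C}$ forces $\alpha(\xi)=0$. This holds for all simple roots, so we have

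\medskip
{\bf Corollary.} {\it Let a differentiable $G_q$-valued field obey a finite-dimensional left-covariant calculus at $x$. Then $\omega_\mu$ is an operator-valued combination of those functionals $\chi_t-\varepsilon$, $t\in T$, and $\xi\in\mathfrak t_{\mathbb C}$ which lie in $\mathcal T$. In particular $g^{-1}dg$ is diagonal in every weight basis. For a bicovariant calculus only the $\chi_t-\varepsilon$ with $t$ central in $G$ can occur.}

\medskip
If $\mathcal T$ contains none of these functionals except zero, a field obeying $\Gamma$ everywhere on a connected manifold is constant. The $3D$ and $4D_\pm$ calculi are of this kind, as one reads off from their tangent spaces in \cite[Section 3]{S1}. Thus \cite[Theorem 3]{S1} is recovered as a special case.

\section{Discussion and Conclusion}

Let us compare Theorem 1 with the family of \cite{V}. There the generator $c$ of $Fun(SU_q(2))$ is represented by $c_f=e^{i\theta_f}q^{N_f}$, where $N_f$ is the number operator of a mode $f$ and $\theta_f$ is a real number. This imposes the extra relation $c_f^*=e^{-2i\theta_f}c_f$, so the algebras obtained are proper quotients of $A$.

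That family is also discontinuous in norm in the Fock representation. For non-proportional unit modes $f,f'$, choose a unit mode $e\perp f$ with $(e,f')\ne0$. In the state with $n$ quanta in $e$, the expectation of $c_f$ has modulus $1$. That of $c_{f'}$ has modulus $(1-(1-q)|(e,f')|^2)^n$. Hence $\|c_f-c_{f'}\|\ge1$. The field of Theorem 1 has neither defect.

Two natural strengthenings of Theorem 1 are impossible. First, $D$ cannot be shrunk to the diagonal. If a weakly continuous field has $[A_x,A_y]=0$ for all $x\ne y$, then letting $y\to x$ shows that $A_x$ is commutative.

Second, the coproduct cannot extend continuously to the $C^*$-algebra generated by the $A_x$. If it did, that algebra would be a compact quantum group, with a Haar state $\varphi$. For nontrivial irreducible $u$ and $y\ne x$, the corepresentations $g(x)$ and $g(y)$ would be irreducible and inequivalent, because $A_x\cap A_y=\mathbb C$. Then $\varphi(g_{ij}(x)^*g_{ij}(y))$ would vanish for $y\ne x$ and be positive for $y=x$. This contradicts continuity in $y$.

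Theorem 2 shows that a non-constant $SU_q(2)$ chiral field governed by one of the standard calculi must have unbounded derivatives. Such fields are outside the scope of this paper. In particular, we have not determined the relations within the Fock family of \cite{V} itself. It also remains to find dynamical equations with solutions among the local fields constructed here.

\begin{thebibliography}{99}
\bibitem{AV} I.~Ya.~Aref'eva and I.~V.~Volovich, Quantum group gauge fields, Mod. Phys. Lett. A6 (1991) 893.
\bibitem{BM} T.~Brzezi\'nski and S.~Majid, Quantum group gauge theory on classical spaces, hep-th/9210024.
\bibitem{Su} A.~Sudbery, $SU_q(n)$ gauge theory, hep-th/9601033.
\bibitem{V} I.~V.~Volovich, Quantum group sheaf and quantum manifolds, hep-th/9404110.
\bibitem{W} S.~L.~Woronowicz, Differential calculus on compact matrix pseudogroups (quantum groups), Comm. Math. Phys. 122 (1989) 125.
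\bibitem{S1} K.~Schm\"udgen, Commutator representations of differential calculi on the quantum group $SU_q(2)$, math/9812085.
\bibitem{S2} K.~Schm\"udgen, Commutator representations of covariant differential calculi on quantum groups, math/0105251.
\bibitem{KW} U.~Kr\"ahmer and E.~Wagner, Twisted spectral triples and covariant differential calculi, Banach Center Publ. 93 (2011).
\bibitem{Ml} W.~M\l otkowski, $\Lambda$-free probability, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 7 (2004) 27.
\bibitem{CF} M.~Caspers and P.~Fima, Graph products of operator algebras, J. Noncommut. Geom. 11 (2017) 367.
\bibitem{CC} I.~Charlesworth and B.~Collins, Matrix models for $\varepsilon$-free independence, Arch. Math. 116 (2021) 585.
\bibitem{KS} A.~Klimyk and K.~Schm\"udgen, Quantum Groups and Their Representations, Springer, 1997.
\bibitem{NT} S.~Neshveyev and L.~Tuset, Compact Quantum Groups and Their Representation Categories, Soc. Math. France, 2013.
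\bibitem{HLV} M.~Hyland, I.~L\'opez Franco and C.~Vasilakopoulou, Measuring comodules and enrichment, arXiv:1703.10137.
\bibitem{CP} R.~Cori and D.~Perrin, Automates et commutations partielles, RAIRO Inform. Th\'eor. 19 (1985) 21.
\bibitem{CGW} J.~Crisp, E.~Godelle and B.~Wiest, The conjugacy problem in subgroups of right-angled Artin groups, J. Topol. 2 (2009) 442.
\bibitem{BY} M.~Brannan and S.-G.~Youn, On the similarity problem for locally compact quantum groups, arXiv:1709.08032.
\bibitem{KY} F.~Khosravi and S.-G.~Youn, Non-unitarizable representations of compact and discrete quantum groups, arXiv:2608.27737.
\bibitem{FFS} U.~Franz, A.~Freslon and A.~Skalski, Connectedness and Gaussian parts for compact quantum groups, arXiv:2203.08030.
\bibitem{So} P.~M.~So\l tan, Quantum Bohr compactification, math/0604620.
\bibitem{T} R.~Tomatsu, A characterization of right coideals of quotient type and its application to classification of Poisson boundaries, math/0611327.
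\end{thebibliography}
\end{document}
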